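\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\BM}{\mathbb M}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BW}{\mathbb W}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bF}{\mathbf F}
\newcommand{\dF}{\dot{\mathbf F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
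\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{On twists of $p$-divisible groups and the Drinfeld moduli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

We fix a prime number $p$ and a $p$-adic field $F$. Let $O_F$ be its ring of integers, $\pi$ a uniformizer, and $D$ the central division algebra over $F$ with invariant $1/n$, where $n\geq 2$. We first describe the theorem which is our point of departure.

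Drinfeld \cite{D} showed that the special formal $O_D$-modules, rigidified by a quasi-isogeny of height zero, are parametrized by the formal model $\hat\Omega^n_F$ of the $p$-adic half space. These $p$-divisible groups are \emph{strict}: $O_F$ acts on the Lie algebra through the structure morphism of the base. Rapoport and Zink \cite{RZ} multiply the cocharacter of this moduli problem by a central cocharacter of $\mathrm{Res}_{F/\BQ_p}D^\times$. The product is recorded by a function $r$ on the embeddings of $F$, with reflex field $E$. The corresponding \emph{$r$-special $O_D$-modules} are no longer strict; they satisfy certain \emph{Eisenstein conditions} instead. For their moduli space, Rapoport and Zink conjectured an isomorphism
\begin{equation}\label{conj}
\CM_r\simeq \hat\Omega^n_F\,\hat\otimes_{O_F}O_{\breve E}.
\end{equation}
They proved it when $F/\BQ_p$ is unramified. For general $F$ they proved that $\CM_r$ is flat, $\pi$-adic and normal, and that \eqref{conj} holds on the special fiber and on the generic fiber separately \cite[Thms.~2.7, 2.8]{RZ}.

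The conjecture was settled by Scholze with the help of local shtukas \cite[\S 25.4]{SW}. Comparison theorems of this kind were also obtained from the theory of displays, notably by Mihatsch \cite{Mi} and by Kudla, Rapoport and Zink \cite{KRZ}. The strongest result known to us is due to Luo, Mihatsch and Zhang \cite{LMZ}. Over schemes on which $p$ is locally nilpotent, they construct an equivalence between $p$-divisible groups with Eisenstein conditions and strict ones, by modifying the Frobenius of a display. This implies \eqref{conj}. They also prove a compatibility with duality, for groups which are formal and have formal dual.

We show here that this equivalence is a special case of an internal Hom for $p$-divisible groups with $O_F$-action, and that it is given by a formula in finite group schemes. Let $H$ be a $p$-divisible group with complex multiplication by $O_F$ whose CM type is the central cocharacter, and let $\pi^\delta$ generate the different of $F/\BQ_p$. The special $O_D$-module $X^\circ$ attached to an $r$-special $O_D$-module $X$ is then given by
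\begin{equation}\label{formula}
X^\circ[\pi^k]=\Image\big(\uHom_{O_F}(H[\pi^{k+\delta}],X)\lra \uHom_{O_F}(H[\pi^{k}],X)\big).
\end{equation}
Our results go beyond \cite{RZ,SW,LMZ} in four respects.
\begin{enumerate}
\item The prime $p$ need not be nilpotent on the base. Formula \eqref{formula} defines an equivalence of categories over every $O_E$-scheme with locally bounded $p$-power torsion, for instance over every noetherian one.
\item The comparison holds at finite level, with an explicit loss $\delta$. In particular the torsion of $X^\circ$ is identified on the generic fiber, which extends \eqref{conj} to the towers.
\item The group $H$ need not have complex multiplication. For two $p$-divisible groups $X,Y$ with $O_F$-action, of any heights and slopes, we formulate one Eisenstein condition on the pair. Under it, $\uHom_{O_F}(X,Y)$ is the Tate module of a $p$-divisible group. This gives tensor products, and it gives compatibility with duality without any formality hypothesis.
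\item The theorem on pairs is sharp. Over a base without $p$-torsion the Eisenstein condition is necessary. Over a base on which $p$ is nilpotent it is equivalent to its validity in the geometric points together with the flatness of $\uHom_{O_F}(X,Y)$. The number $\delta$ cannot be lowered for any $F$, and the hypothesis on the torsion of the base cannot be omitted.
\end{enumerate}
There is no restriction on $p$ or on $F$.

Special cases of the internal Hom are classical. They include Serre duality, and the duality of Faltings \cite{Fa} for strict modules. Over a field, internal Hom groups defined by stable images go back to Chai and Oort, cf.\ \cite[\S 4.1]{CS}. Hedayatzadeh \cite{He} has used displays to construct exterior powers. The reformulation of the Eisenstein conditions in Lemma \ref{RZeis} is due to \cite{LMZ}, as is the idea of inverting the twist by dualizing twice. Our main tool is the classification of all $p$-divisible groups by sheared displays, in the preprint of Hoff and Lau \cite{HL}, which extends Zink's theory \cite{Z}.

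The paper is organized as follows. Section \ref{s:formu} contains the definitions and the precise statements. Section \ref{s:linalg} treats the linear algebra of the Eisenstein condition. In sections \ref{s:display} and \ref{s:finite} we construct the internal Hom and compute its finite levels when $p$ is nilpotent, and in section \ref{s:generic} we remove this assumption. The converse is proved in section \ref{s:converse}. In section \ref{s:rankone} we take one of the two groups to be of rank one and deduce the theorems on the Drinfeld moduli problem. Section \ref{s:LT} concerns the Lubin--Tate case.

\section{Formulation of the main results}\label{s:formu}

Let $d=[F:\BQ_p]$ and $\Phi=\Hom_{\BQ_p}(F,\bar\BQ_p)$. An \emph{$O_F$-group of rank $m$} over a scheme $S$ is a $p$-divisible group $X$ of height $md$ with an action of $O_F$. Nothing is required of the Lie algebra. We denote the Serre dual by $X^\vee$. From now on $\uHom$ denotes the functor of \emph{$O_F$-linear} homomorphisms, on the category of all $S$-schemes. The Tate module
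\[
TX=\varprojlim X[p^j]=\uHom(F/O_F,X)
\]
is a flat affine group scheme over $S$. Evaluation at $\pi^{-k}$ is a faithfully flat homomorphism $TX\to X[\pi^k]$ with kernel $\pi^kTX$. Therefore the functor $T$ is fully faithful.

\begin{definition}
A scheme $S$ is \emph{bounded} if, locally on $S$, the $p$-power torsion of $\CO_S$ is annihilated by a single power of $p$.
\end{definition}

A scheme is bounded if it is locally noetherian, or has no $p$-torsion, or if $p$ is locally nilpotent on it. A scheme which is flat over a bounded scheme is bounded.

We recall the moduli problem of \cite{RZ}. Fix $\varphi_0\in\Phi$ and a function $r\colon\Phi\to\BZ$ with $r_{\varphi_0}=1$ and $r_\varphi\in\{0,n\}$ for $\varphi\ne\varphi_0$. Its reflex field $E$ contains $\varphi_0(F)$. Put
\[
A=\{\varphi\mid r_\varphi=n\},\qquad A^+=A\cup\{\varphi_0\}.
\]
Let $\psi$ run through the embeddings of the maximal unramified subfield $F^t$ of $F$, and let $\psi_0$ be the restriction of $\varphi_0$. Every $O_F\otimes_{\BZ_p}O_E$-module $L$ is the sum of its eigenspaces $L_\psi$. Let $A_\psi$ be the set of $\varphi\in A$ which extend $\psi$, and put
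\[
a_\psi=|A_\psi|,\qquad \epsilon_\psi=\prod\nolimits_{\varphi\in A_\psi}\big(\pi\otimes1-1\otimes\varphi(\pi)\big).
\]
Let $\tilde F\subset D$ be an unramified extension of $F$ of degree $n$.

Let $X$ be a $p$-divisible group of height $n^2d$ with an $O_D$-action, over an $O_E$-scheme on which $p$ is locally nilpotent, and let $L=\Lie X$. The \emph{rank condition} requires that, in each geometric point, the eigenspace of $L$ for an embedding of $\tilde F^t$ above $\psi$ have dimension $a_\psi n$ if $\psi\ne\psi_0$, and $a_\psi n+1$ if $\psi=\psi_0$. The \emph{Eisenstein conditions} are, with $s=n$,
\begin{equation}\label{eis}
\begin{aligned}
\big(\pi\otimes 1-1\otimes\varphi_0(\pi)\big)\,\epsilon_{\psi_0}L_{\psi_0}&=0,\\
\textstyle\bigwedge^{s+1}(\epsilon_{\psi_0}\mid L_{\psi_0})&=0,\\
\epsilon_\psi L_\psi&=0\quad\text{for }\psi\neq\psi_0 .
\end{aligned}
\end{equation}
If all of these hold, $X$ is called \emph{$r$-special} \cite[Def.~4.1]{RZ}. Using the Kottwitz condition in place of the rank condition leads to the same moduli space \cite[Prop.~5.8]{RZ}. For $A=\emptyset$ one obtains the \emph{special} $O_D$-modules of Drinfeld. Over an arbitrary $O_E$-scheme $S$ we use these terms if the conditions hold on $S\otimes\BZ/p^j$ for all $j$.

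For a subset $B\subset\Phi$ which is stable under $\Gal(\bar\BQ_p/E)$, let
\[
J_B=\Ker\Big(O_F\otimes_{\BZ_p}O_E\lra\prod\nolimits_{\varphi\in B}\bar\BQ_p\Big).
\]
Thus $J_A$ is generated by the element $\epsilon$ with components $\epsilon_\psi$. There exists an $O_F$-group $H_B$ of rank one over $O_E$ of CM type $B$, i.e., with Lie algebra $(O_F\otimes O_E)/J_B$, cf.\ \cite[\S 3.7]{CCO}. We fix one, and we write $H=H_A$.

\begin{theorem}\label{mainDR}
Let $S$ be a bounded $O_E$-scheme.
\begin{enumerate}
\item For every $r$-special $O_D$-module $X$ over $S$ there is a special $O_D$-module $X^\circ$ with $TX^\circ=\uHom(H,X)$. Its finite levels are given by \eqref{formula}. The functor $X\mapsto X^\circ$ is an equivalence between the categories of $r$-special and of special $O_D$-modules over $S$.
\item Over $S[1/p]$, evaluation is an isomorphism $TX^\circ\otimes_{O_F}TH\simeq TX$.
\item Let $p$ be locally nilpotent on $S$, and let $X$ be a $p$-divisible group with $O_D$-action whose geometric fibers are $r$-special. Then $X$ is $r$-special if and only if $\uHom(H_A,X)$ and $\uHom(X,H_{A^+})$ are flat over $S$.
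\end{enumerate}
\end{theorem}

Fix an $r$-special $O_D$-module $\BX$ over the residue field $\bar k$ of $O_{\breve E}$. Let $\tilde\CM_r$ be the formal scheme over $\Spf O_{\breve E}$ of pairs $(X,\rho)$, where $X$ is $r$-special over $S$ and $\rho$ is an $O_D$-linear quasi-isogeny from $X$ to $\BX$ over $S\otimes\bar k$. The locus where $\rho$ has height zero is $\CM_r$. The group $\GL_n(F)$ of $O_D$-linear self-quasi-isogenies of $\BX$ acts on $\tilde\CM_r$ by changing $\rho$. If $q$ is the cardinality of the residue field of $E$, the Weil descent datum $\omega_r$ replaces $\rho$ by $\Fr_\BX\circ\rho$, where $\Fr_\BX\colon\BX\to\BX^{(q)}$ is the Frobenius isogeny. For an open subgroup $K\subset\Aut_{O_D}(O_D)$, let $\BM_{r,K}$ be the covering of the generic fiber which parametrizes isomorphisms $O_D\simeq TX$ modulo $K$.

We write $\tilde\CM^\circ$, $\omega^\circ$, $\BM^\circ_K$ for the same objects over $O_{\breve E}$, formed with special $O_D$-modules and the framing object $\BX^\circ$. Let $\varpi\in O_F$ be the $q$-Frobenius endomorphism of the special fiber of $H$. Let $\CT$ be the $O_F^\times$-torsor over $\Spec E$ of generators of $TH$.

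\begin{theorem}\label{mainTower}
The rule $(X,\rho)\mapsto(X^\circ,\rho^\circ)$ is a $\GL_n(F)$-equivariant isomorphism $\tilde\CM_r\simeq\tilde\CM^\circ$. It preserves the height of $\rho$ and carries $\omega_r$ to $\varpi\omega^\circ$. It lifts to an isomorphism of towers
\[
\BM_{r,K}\simeq\BM^\circ_K\times^{O_F^\times}\CT ,
\]
which is equivariant for $\GL_n(F)$ and for the Hecke action, and which relates the Weil descent data in the same way.
\end{theorem}

In height zero we recover the known isomorphism \eqref{conj}. A Galois twist of this kind appears for unitary Shimura curves in \cite{KRZ}. Our point is that the integral isomorphism and the twist of the tower come from the single formula \eqref{formula}.

Both theorems follow from results on arbitrary pairs of $O_F$-groups. If $p$ is locally nilpotent on $S$ and $Y$ is an $O_F$-group of rank $m'$, we consider the Fitting ideal
\[
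\fc(Y)=\Fit_{m'-1}(\Lie Y)\subset O_F\otimes_{\BZ_p}\CO_S
\]
of the $O_F\otimes\CO_S$-module $\Lie Y$.

\begin{definition}\label{defpair}
A pair $(X,Y)$ of $O_F$-groups \emph{satisfies the Eisenstein condition}, in symbols $X\prec Y$, if
\[
\fc(Y)\cdot\Lie X=0 .
\]
Over an arbitrary scheme $S$ we require this on $S\otimes\BZ/p^j$ for all $j$.
\end{definition}

The condition is stable under base change. We will see that, given the rank condition, \eqref{eis} says precisely that $H_A\prec X\prec H_{A^+}$.

\begin{theorem}\label{mainHom}
Let $X\prec Y$ be $O_F$-groups of ranks $m$ and $m'$ over a bounded scheme $S$. Then there is an $O_F$-group $\CH(X,Y)$ of rank $mm'$ such that
\[
T\CH(X,Y)=\uHom(X,Y).
\]
Its dimension in a point of characteristic $p$ is $m\dim Y-m'\dim X$. For every $k$, restriction of homomorphisms identifies $\CH(X,Y)[\pi^k]$ with a closed subgroup of $\uHom(X[\pi^k],Y)$, namely with the image, as an fppf sheaf, of
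\[
\uHom(X[\pi^{k+\delta}],Y)\lra\uHom(X[\pi^k],Y).
\]
\end{theorem}

Since $T$ is fully faithful, $\CH(X,Y)$ is unique, is functorial in $X$ and $Y$, and commutes with base change. Remarks \ref{sharpdelta} and \ref{sharpbase} show that neither $\delta$ nor the hypothesis on $S$ can be dispensed with. The next theorem is the converse.

\begin{theorem}\label{mainConv}
Let $X$ and $Y$ be $O_F$-groups over $S$.
\begin{enumerate}
\item Let $p$ be locally nilpotent on $S$. Then $X\prec Y$ if and only if this holds in all geometric points and $\uHom(X,Y)$ is flat over $S$.
\item Let $\CO_S$ be without $p$-torsion. Then $X\prec Y$ if and only if $\uHom(X,Y)$ is the Tate module of a $p$-divisible group.
\end{enumerate}
\end{theorem}

If $X\prec Y^\vee$, we put $X\otimes Y=\CH(X,Y^\vee)^\vee$. This group has the universal property of a tensor product over $O_F$, cf.\ Corollary \ref{tensor}.

\begin{theorem}\label{mainTwist}
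Let $C$ be any $O_F$-group of rank one over a bounded scheme $S$.
\begin{enumerate}
\item The functor $\CH(-,C)$ is an anti-equivalence of the category $\{X\mid X\prec C\}$ with itself, and is its own quasi-inverse.
\item The functor $Y\mapsto Y^\circ=\CH(C,Y)$ is an equivalence from $\{Y\mid C\prec Y\}$ to $\{Z\mid Z\prec C^\vee\}$, with quasi-inverse $Z\mapsto Z\otimes C$.
\item Let $C'$ be of rank one with $C\prec C'$, and let $C\prec Y\prec C'$. Then $Y^\circ\prec C'^\circ$, and there is a natural isomorphism $\CH(Y^\circ,C'^\circ)\simeq\CH(C'^\vee,Y^\vee)$.
\end{enumerate}
\end{theorem}

Point (iii) says that twisting turns Serre duality into duality with values in $C'^\circ$. For $C=H_A$ and $C'=H_{A^+}$, the group $C'^\circ$ is a Lubin--Tate group, as in the duality of Faltings.

\section{The Eisenstein condition for a pair}\label{s:linalg}

Let $R$ be a $\BZ_p$-algebra and $O_R=O_F\otimes_{\BZ_p}R$. A star denotes the $R$-linear dual. In this section we consider two exact sequences of $O_R$-modules
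\begin{equation}\label{hodge}
0\to\CF\to M\to L\to0,\qquad 0\to\CF'\to M'\to L'\to 0,
\end{equation}
where $M$ and $M'$ are free over $O_R$ of ranks $m$ and $m'$, and $L$ and $L'$ are projective over $R$. The ideal $\fc'=\Fit_{m'-1}(L')$ is generated by the coordinates of the elements of $\CF'$ in a basis of $M'$. In other words, it is the smallest ideal with $\CF'\subset\fc'M'$.

\begin{lemma}\label{equiv}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\fc'L=0$.
\item[(b)] Every $O_R$-linear map $M'\to M$ carries $\CF'$ into $\CF$.
\item[(c)] The surjection $L^*\otimes_{O_R}M'\to L^*\otimes_{O_R}L'$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M'=O_R^{m'}$. Condition (b) says that $\sum c_ix_i=0$ for all $(c_i)\in\CF'$ and all $x_1,\dots,x_{m'}\in L$. This is (a). The kernel in (c) is generated by the elements $(c_1\ell,\dots,c_{m'}\ell)$ with $(c_i)\in\CF'$ and $\ell\in L^*$. So (c) says that $\fc'L^*=0$, and $L^*$ has the same annihilator as $L$.
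\end{proof}

We put
\[
M''=\Hom_{O_R}(M,M'),\qquad\CF''=\{f\in M''\mid f(\CF)\subset\CF'\},\qquad L''=M''/\CF''.
\]
The annihilator of $L'$ annihilates $L''$. In general $\CF''$ does not commute with base change. For an $R$-algebra $k$ we write $\CF''_k$ for the module formed from the base change of \eqref{hodge}.

\begin{lemma}\label{beta}
There is a homomorphism $\beta\colon M''\to N$ to a finitely generated projective $R$-module of rank $m\rank L'$, compatible with base change, such that
\[
\Ker\beta=\CF'',\qquad\Coker\beta\simeq L^*\otimes_{O_R}L'.
\]
\end{lemma}

\begin{proof}
Choose a generator of the $\BZ_p$-algebra $O_F$. It makes $O_R$ a quotient of $R[t]$. A basis of $M$ gives a surjection $R[t]^m\to L$, whose kernel $\Lambda$ is the inverse image of $\CF$. The formation of $\Lambda$ commutes with base change because $L$ is flat over $R$. We also have the characteristic resolution
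\begin{equation}\label{charres}
0\lra R[t]\otimes_RL\xrightarrow{\ t\otimes1-1\otimes t\ }R[t]\otimes_RL\lra L\lra0 .
\end{equation}
By Schanuel's lemma, $\Lambda\oplus(R[t]\otimes L)\simeq R[t]^m\oplus(R[t]\otimes L)$. Hence $N=\Hom_{R[t]}(\Lambda,L')$ is projective over $R$ of rank $m\rank L'$ and commutes with base change. Let $\beta$ be the composition
\[
M''\lra\Hom_{R[t]}(R[t]^m,L')\lra\Hom_{R[t]}(\Lambda,L').
\]
Its kernel is $\CF''$. The first arrow is surjective, so the cokernel of $\beta$ is $\Ext^1_{R[t]}(L,L')$. By \eqref{charres} this is $L^*\otimes_{R[t]}L'$.
\end{proof}

\begin{proposition}\label{linalg}
\begin{enumerate}
\item If $\fc'L=0$, then $L''$ is a projective $R$-module of rank $m\rank L'-m'\rank L$, and $\CF''$ commutes with every base change.
\item Assume that for every geometric point $R\to k$ the condition $\fc'L=0$ holds over $k$, and that $\CF''\otimes_Rk\to\CF''_k$ is surjective. Then $\fc'L=0$.
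\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{equiv}, $\Coker\beta\simeq(L^*)^{m'}$ is projective. Hence the image and the kernel of $\beta$ are direct summands which commute with base change, and $L''\simeq\Image\beta$ has the stated rank.

(ii) We may assume that $R$ is local. Then $\beta$ is the direct sum of an isomorphism and of a map $\beta_1$ of free modules which vanishes modulo the maximal ideal. By assumption, $\Ker\beta_1$ generates the source of $\beta_1$ modulo the maximal ideal. Nakayama's lemma gives $\beta_1=0$. Therefore $L^*\otimes_{O_R}L'$ is free over $R$. The map in Lemma \ref{equiv}(c) is now a map of finite free modules which is bijective over the residue field. So it is bijective.
\end{proof}

We compare our condition with that of Rapoport and Zink. The following observation is made in \cite{LMZ}; we include the short proof.

\begin{lemma}\label{RZeis}
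Let $R$ be an $O_E$-algebra. Assume that $L_\psi$ has rank $a_\psi m$ for $\psi\ne\psi_0$, and that $L_{\psi_0}$ has rank $a_{\psi_0}m+s$. Then \eqref{eis} holds if and only if $J_{A^+}L=0$ and $\CF\subset J_AM$.
\end{lemma}

\begin{proof}
The first and the last line of \eqref{eis} say that $J_{A^+}L=0$. Assume this. The inclusion $\CF\subset J_AM$ means that the surjections
\[
M_\psi/\epsilon_\psi M_\psi\lra L_\psi/\epsilon_\psi L_\psi
\]
are bijective. The source is free over $R$ of rank $a_\psi m$. For $\psi\neq\psi_0$ the target is $L_\psi$, which has the same rank, and there is no condition. For $\psi=\psi_0$, bijectivity is equivalent to the vanishing of the Fitting ideal $\Fit_{a_{\psi_0}m-1}$ of the target as an $R$-module. This ideal is locally generated by the minors of size $s+1$ of $\epsilon_{\psi_0}$ on $L_{\psi_0}$.
\end{proof}

\section{The display of homomorphisms}\label{s:display}

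We begin by stating what we use from \cite{HL}. Call a ring $R$ \emph{good} if $p$ is nilpotent in $R$ and $R_{\rm red}$ is perfect. Localizations of good rings are good. Every ring in which $p$ is nilpotent has a faithfully flat good algebra, obtained by adjoining $p$-power roots.

For a good ring $R$, the ring $\BW=\BW(R)$ of sheared Witt vectors is a $\BZ_p$-algebra, functorial in $R$. It has a Frobenius endomorphism $\sigma$ and an injective additive Verschiebung $v$ with $x\,v(y)=v(\sigma(x)y)$. The ideal $I=v(\BW)$ has quotient $R$. For a perfect field one obtains the usual Witt vectors. The ideal $I$ lies in the Jacobson radical. Indeed, the analogous statement holds for $W(R)$, and $\BW\to W$ is an epimorphism of fpqc sheaves with kernel of square zero \cite[\S\S 1.2, 2]{HL}.

A (sheared) \emph{display} over $R$ is a quadruple $\CP=(P,Q,\bF,\dF)$. Here $Q\subset P$ is a pair of $\BW$-modules which is a direct summand of a finite sum of copies of $\BW\subset\BW$ and $I\subset\BW$. The maps $\bF\colon P\to P$ and $\dF\colon Q\to P$ are $\sigma$-linear, $\dF(Q)$ generates $P$, and
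\[
\dF(v(\xi)x)=\xi\,\bF(x),\qquad\xi\in\BW,\ x\in P .
\]

\begin{theorem}[{Hoff--Lau \cite[\S 1.3, Thms.~A and B]{HL}}]\label{HL}
For a good ring $R$ there is an exact equivalence between $p$-divisible groups and displays over $R$, compatible with base change and with duality. If $G$ corresponds to $\CP$, there are natural identifications
\[
\Lie G=P/Q,\qquad TG(R)=\{y\in Q\mid\dF y=y\}.
\]
Every element of $P$ lies in the image of $\dF-1\colon Q\to P$ after a faithfully flat extension of good rings.
\end{theorem}

Over an algebraically closed field, $P$ is the covariant Dieudonn\'e module, with $Q=VP$ and $\dF=V^{-1}$. In general we put $M=P/IP$, $\CF=Q/IP$ and $L=P/Q$. By descent these modules are defined for $p$-divisible groups over any ring in which $p$ is nilpotent. Duality replaces $\CF\subset M$ by $\CF^\perp\subset M^*$. In particular $\CF=(\Lie G^\vee)^*=\omega_{G^\vee}$.

Let $X$ be an $O_F$-group of rank $m$. In a geometric point $k$, its Dieudonn\'e module is free of rank $m$ over $O_F\otimes W(k)$, because $V$ permutes the components transitively. By Nakayama's lemma, $M$ is free of rank $m$ over $O_R$ locally on $\Spec R$. Hence section \ref{s:linalg} applies. Since condition (b) of Lemma \ref{equiv} is invariant under transposition, we obtain
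\begin{equation}\label{selfdual}
X\prec Y\iff Y^\vee\prec X^\vee .
\end{equation}

Our assertions will be local on $\Spec R$. We therefore assume, whenever convenient, that $M$ is free over $O_R$ and that $\CF$ and $L$ are free over $R$. Let $R$ be good. Lifting bases, we see that $P$ is free over $O_F\otimes\BW$ and that there is a \emph{normal decomposition} $P=P_0\oplus P_1$, $Q=IP_0\oplus P_1$ into free $\BW$-modules.

\begin{lemma}\label{sharp}
Let $\CP$ and $\CP'$ be displays, and let $f\colon P\to P'$ be a linear map with $f(Q)\subset Q'$. There is a unique linear map $f^\sharp\colon P\to P'$ such that
\[
f^\sharp(\dF y)=\dF'(fy),\qquad y\in Q .
\]
The operation $f\mapsto f^\sharp$ is $\sigma$-linear and commutes with composition and with base change. The map $f$ is a morphism of displays if and only if $f^\sharp=f$. For every linear map $g\colon P\to P'$ one has $(v(\xi)g)^\sharp=\xi\,(v(1)g)^\sharp$.
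\end{lemma}

\begin{proof}
Uniqueness holds because $\dF(Q)$ generates $P$. Let $(x_i)$ and $(y_j)$ be bases of $P_0$ and $P_1$. The elements $\bF x_i$ and $\dF y_j$ generate $P$, hence form a basis. Define
\[
f^\sharp(\bF x_i)=\bF'(fx_i),\qquad f^\sharp(\dF y_j)=\dF'(fy_j).
\]
The required identity then holds for $y=v(\xi)x_i$ and for $y=\xi y_j$, hence on $Q$. These formulas commute with base change. The remaining assertions follow from uniqueness and from the relation $\bF x=\dF(v(1)x)$.
\end{proof}

Now let $X\prec Y$ be $O_F$-groups over a good ring, with displays $\CP$ and $\CP'$. We put
\[
P''=\Hom_{O_F\otimes\BW}(P,P'),\qquad Q''=\{f\in P''\mid f(Q)\subset Q'\},
\]
\[
\dF''(f)=f^\sharp,\qquad\bF''(f)=(v(1)f)^\sharp .
\]
If $f$ is $O_F$-linear then so is $f^\sharp$, because $a^\sharp=a$ for $a\in O_F$.

\begin{proposition}\label{homdisplay}
After a Zariski localization, $\CP''=(P'',Q'',\bF'',\dF'')$ is a display. Its formation commutes with base change.
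\end{proposition}

\begin{proof}
The module $P''$ is free of rank $mm'$ over $O_F\otimes\BW$. We have $P''/IP''=M''$, and $Q''$ is the inverse image of $\CF''$. By Proposition \ref{linalg}(i), we may assume that $\CF''$ and $L''$ are free over $R$. Then the pair $Q''\subset P''$ has a normal decomposition, and it commutes with base change. Lemma \ref{sharp} gives the identities required of $\bF''$ and $\dF''$, and their compatibility with base change.

It remains to show that $\dF''(Q'')$ generates $P''$. Since $I$ lies in the Jacobson radical, Nakayama's lemma reduces us to the case where $R=k$ is an algebraically closed field. Then $f^\sharp=V^{-1}fV$. The ring $O_F\otimes W(k)$ is a product of discrete valuation rings. Let $a$ generate the annihilator of $P/Q$ in this ring; it divides $p$. The condition $X\prec Y$ says that $Q'\subset aP'$. For $h\in P''$, consider $f=VhV^{-1}\colon P[1/p]\to P'[1/p]$. It carries $Q$ into $Q'$, and
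\[
a\,f(P)=f(aP)\subset f(Q)\subset Q'\subset aP' .
\]
Hence $f(P)\subset P'$. So $f\in Q''$, and $f^\sharp=h$.
\end{proof}

\begin{remark}
Over $k$, let $\pi^{b_{\psi,i}}$ and $\pi^{b'_{\psi,j}}$ be the elementary divisors of $Q_\psi\subset P_\psi$ and of $Q'_\psi\subset P'_\psi$. Then $X\prec Y$ means that $b_{\psi,i}\le b'_{\psi,j}$ for all $\psi,i,j$. This is also the condition for $P''$ to be stable under $h\mapsto VhV^{-1}$. Thus the pointwise condition in Theorem \ref{mainConv}(i) says exactly that $P''$ is a Dieudonn\'e module.
\end{remark}

\begin{corollary}\label{nilpcase}
Let $p$ be locally nilpotent on $S$, and let $X\prec Y$. Then $\uHom(X,Y)$ is the Tate module of an $O_F$-group $\CH(X,Y)$ of rank $mm'$ and dimension $m\dim Y-m'\dim X$. Its modules $\CF\subset M$ are $\CF''\subset M''$, and its Lie algebra is $L''$.
\end{corollary}

\begin{proof}
The functor $T$ is fully faithful, and $p$-divisible groups satisfy fpqc descent. So we may assume that $S=\Spec R$ is as in Proposition \ref{homdisplay}. Let $\CH$ be the $O_F$-group with display $\CP''$. For a good $R$-algebra $R'$, Theorem \ref{HL} and Lemma \ref{sharp} give
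\[
T\CH(R')=\{f\in Q''_{R'}\mid f^\sharp=f\}=\Hom_{O_F}(\CP_{R'},\CP'_{R'})=\Hom_{O_F}(X_{R'},Y_{R'}).
\]
Both sides are fpqc sheaves, and the good algebras form a basis of the fpqc topology.
\end{proof}

\section{The finite levels}\label{s:finite}

In this section $p$ is nilpotent in $R$, and $X\prec Y$ are $O_F$-groups over $R$. We write $\CH=\CH(X,Y)$ and
\[
G_k=\uHom(X[\pi^k],Y)=\uHom(X[\pi^k],Y[\pi^k]).
\]
This is an affine group scheme of finite presentation, and $\uHom(X,Y)=\varprojlim G_k$. A homomorphism $X\to Y$ vanishes on $X[\pi^k]$ if and only if it is divisible by $\pi^k$. Hence restriction induces a monomorphism
\[
u_k\colon\CH[\pi^k]=T\CH/\pi^kT\CH\lra G_k .
\]
It is a closed immersion, since its source is finite over $R$.

\begin{lemma}\label{split}
Let $0\to Y\to Z\xrightarrow{\alpha}X\to0$ be an exact sequence of $O_F$-groups. Locally for the fpqc topology there is an $O_F$-linear homomorphism $\gamma\colon X\to Z$ with $\alpha\gamma=\pi^\delta$.
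\end{lemma}

\begin{proof}
We may assume that $R$ is good. By Theorem \ref{HL} we have exact sequences
\[
0\to P'\to P_Z\to P\to0,\qquad 0\to Q'\to Q_Z\to Q\to 0 .
\]
Lift a basis of $P_0$ to $P_Z$, and a basis of $P_1$ to $Q_Z$. This gives a $\BW$-linear section $\gamma_0\colon P\to P_Z$ with $\gamma_0(Q)\subset Q_Z$.

Let $(b_i)$ and $(c_i)$ be $\BZ_p$-bases of $O_F$ which are dual for the perfect pairing $\mathrm{Tr}_{F/\BQ_p}(\pi^{-\delta}xy)$. Then $\sum b_ic_i=\pi^\delta$, and $\sum ab_i\otimes c_i=\sum b_i\otimes c_ia$ for all $a\in O_F$. Therefore
\[
\gamma_1=\sum\nolimits_ib_i\,\gamma_0\,c_i
\]
is $O_F$-linear, carries $Q$ into $Q_Z$, and satisfies $\alpha\gamma_1=\pi^\delta$. We also have $\alpha\gamma_1^\sharp=(\alpha\gamma_1)^\sharp=\pi^\delta$. So $\gamma_1-\gamma_1^\sharp$ lies in $P''$. By the last assertion of Theorem \ref{HL}, applied to $\CP''$, we find after a faithfully flat extension an element $f\in Q''$ with $f^\sharp-f=\gamma_1-\gamma_1^\sharp$. Then $\gamma=\gamma_1+f$ satisfies $\gamma^\sharp=\gamma$ and $\alpha\gamma=\pi^\delta$.
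\end{proof}

\begin{proposition}\label{levels}
The image of the restriction map $G_{k+\delta}\to G_k$ is $\CH[\pi^k]$.
\end{proposition}

\begin{proof}
The image contains $\CH[\pi^k]$, because $\pi^\delta\colon\CH[\pi^{k+\delta}]\to\CH[\pi^k]$ is faithfully flat. For the other inclusion put $l=k+\delta$, and let $g\colon X[\pi^l]\to Y$ be a point of $G_l$ over some $R$-algebra. Let $Z$ be the quotient of $X\oplus Y$ by the graph of $-g$. The map $\alpha(x,y)=\pi^lx$ makes $Z$ an extension of $X$ by $Y$. Let $j\colon X\to Z$ be induced by the first summand. Then $\alpha j=\pi^l$, and $j$ agrees with $g$ on $X[\pi^l]$.

Locally we choose $\gamma$ as in Lemma \ref{split}. Then $h=\pi^\delta j-\pi^l\gamma$ is a homomorphism $X\to Y$ which agrees with $\pi^\delta g$ on $X[\pi^l]$. In particular $h$ vanishes on $X[\pi^\delta]$, so that $h=\pi^\delta h'$. Since $\pi^\delta\colon X[\pi^l]\to X[\pi^k]$ is an epimorphism, $h'$ agrees with $g$ on $X[\pi^k]$.
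\end{proof}

This completes the proof of Theorem \ref{mainHom} when $p$ is locally nilpotent on $S$.

\begin{remark}\label{sharpdelta}
If $F/\BQ_p$ is unramified, then $\delta=0$ and $\CH[\pi^k]=G_k$. If $\delta>0$, it cannot be replaced by $\delta-1$. To see this, let $X=Y$ be a Lubin--Tate group over $R=O_F/p^j$, where $p^jO_F=\pi^lO_F$ with $l\geq\delta$. Then $\CH$ has dimension zero, i.e., is \'etale.

For a finite locally free commutative group scheme $N$, the canonical map $N\to\omega_{N^\vee}$ is universal for homomorphisms to quasi-coherent modules \cite[I.1.4]{MM}. Hence the points of $G_l$ over the dual numbers $R[\varepsilon]$ which vanish modulo $\varepsilon$ form the module $\Hom_{O_R}(\CF,L)$. Here $L=R$ and $\CF\simeq O_R/J_{\Phi\smallsetminus\{\varphi_0\}}$, and $J_{\Phi\smallsetminus\{\varphi_0\}}$ acts on $L$ through the different. So this module is isomorphic to $O_F/\pi^\delta$. A generator $g$ has $\pi^{\delta-1}g\ne0$. Thus for $k=l-\delta+1$ its restriction to $X[\pi^k]$ is a nonzero infinitesimal point of $G_k$, which cannot lie in $\CH[\pi^k]$.
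\end{remark}

\section{The generic fiber}\label{s:generic}

In this section we pass to an arbitrary bounded base, by glueing along the generic fiber. The group schemes $G_k$ are defined over any base. They are affine of finite presentation, with limit $\uHom(X,Y)$.

\begin{proof}[Proof of Theorem \ref{mainHom}]
By uniqueness we may assume that $S=\Spec R$, where the $p$-power torsion of $R$ is bounded. Let $\hat R$ be the $p$-adic completion. The groups constructed over the rings $R/p^j$ are compatible. They define an $O_F$-group $\hat\CH$ of rank $mm'$ over $\Spec\hat R$, cf.\ \cite[II.4.16]{Me}. The maps $u_k$ amount to pairings $\CH[\pi^k]\times X[\pi^k]\to Y[\pi^k]$ of finite locally free schemes. So they too pass to the limit and give
\[
\hat u_k\colon\hat\CH[\pi^k]\lra G_k\otimes_R\hat R .
\]
This map is a closed immersion modulo $p$, and its source is finite over $\hat R$. By Nakayama's lemma it is a closed immersion.

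Over $R[1/p]$ the groups $X$ and $Y$ are \'etale, and the $G_k$ are the finite levels of an \'etale $O_F$-group $\CH_\eta$ of rank $mm'$. Over $\hat R[1/p]$, the map $\hat u_k$ is therefore a closed immersion between finite \'etale schemes of the same degree. Hence it is an isomorphism.

Since the torsion is bounded, $R\to\hat R$ is bijective on $p$-power torsion. The Beauville--Laszlo theorem \cite[Tag 0BNI]{St} then says that a finitely generated projective $R$-module is the same as such a module over $\hat R$, one over $R[1/p]$, and an isomorphism over $\hat R[1/p]$. Consequently $\hat\CH$ and $\CH_\eta$ glue to an $O_F$-group $\CH$ over $R$, with compatible maps $u_k\colon\CH[\pi^k]\to G_k$. These are closed immersions, because they are so in every fiber.

Let $\mathfrak n_k$ be the ideal of $\CH[\pi^k]$ in the affine algebra $\CO(G_k)$. It is finitely generated and vanishes after inverting $p$. So $p^j\mathfrak n_k=0$ for some $j$. Since $\CH[\pi^k]$ is flat over $R$,
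\[
\mathfrak n_k\cap p^j\CO(G_k)=p^j\mathfrak n_k=0 .
\]
Thus, for large $j$, the scheme $G_{k+\delta}$ is the schematic union of $\CH[\pi^{k+\delta}]$ and $G_{k+\delta}\otimes R/p^j$. The restriction map carries the first onto $\CH[\pi^k]$, and by Proposition \ref{levels} it carries the second into $\CH[\pi^k]$. Hence its image is $\CH[\pi^k]$. It follows that $\varprojlim G_k=\varprojlim\CH[\pi^k]=T\CH$.
\end{proof}

\begin{corollary}\label{tensor}
Let $X\prec Y^\vee$ over a bounded scheme. For every $O_F$-group $Z$, the $O_F$-linear homomorphisms $X\otimes Y\to Z$ correspond naturally to the $O_F$-bilinear morphisms $TX\times TY\to TZ$.
\end{corollary}

\begin{proof}
By duality and Theorem \ref{mainHom}, the former are the $O_F$-linear homomorphisms $TZ^\vee\to\uHom(X,Y^\vee)$. For any $p$-divisible group $G$, the scheme $TG^\vee$ represents the additive homomorphisms $TG\to T\mu_{p^\infty}$. Therefore both sets coincide with the set of $O_F$-balanced trilinear morphisms $TX\times TY\times TZ^\vee\to T\mu_{p^\infty}$.
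\end{proof}

For example, $X\otimes Y$ exists if $J_B\Lie X=0$ and $J_{B'}\Lie Y=0$ for disjoint sets $B$ and $B'$. Indeed, $Y\prec H_{B'}$, so \eqref{selfdual} gives $\fc(Y^\vee)\subset J_{\Phi\smallsetminus B'}\subset J_B$. This applies to two special $O_D$-modules which are strict for different embeddings of $F$.

\begin{remark}\label{sharpbase}
Theorem \ref{mainHom} fails over unbounded schemes. Let $F=\BQ_p(\pi)$ with $\pi^2=p$, and let $R=O_F\oplus N$, where $N=F/O_F$ has square zero. Then $R/p^j=O_F/p^j$ for all $j$. Let $X$ be the base change to $R$ of a Lubin--Tate group $X_0$ over $O_F$. By \cite[I.1.4]{MM}, applied to all $X_0[p^j]$, the endomorphisms of the $p$-divisible group $X$ which vanish modulo $N$ form an ideal of square zero, isomorphic to
\[
\Hom_{O_F}\big(\omega_{X_0^\vee}\otimes F/O_F,\ \Lie X_0\otimes N\big)\simeq O_F .
\]
Let $w$ be a generator. Then $[\pi]\circ w=\pi w$ and $w\circ[\pi]=-\pi w$. Hence $[\pi]+w$ has square $p$ and defines a second $O_F$-group $Y$. It agrees with $X$ modulo every $p^j$, so $X\prec Y$.

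If $\uHom(X,Y)$ were the Tate module of a $p$-divisible group, this group would be \'etale, as its fibers are. The identity of $X_0$ would then lift to an $O_F$-linear map $1+cw\colon X\to Y$ with $c\in O_F$. Linearity means $(1+2\pi c)w=0$, which is impossible.
\end{remark}

\section{The necessity of the Eisenstein condition}\label{s:converse}

In this section we prove Theorem \ref{mainConv}. In both parts, the implication starting from $X\prec Y$ is contained in Theorem \ref{mainHom}. For the other implication we may assume that $S=\Spec R$.

\begin{proof}[Proof of Theorem \ref{mainConv}\textup{(i)}]
We may assume that $M$ and $M'$ are free over $O_R$. Let $\uHom(X,Y)=\Spec R'$. The universal homomorphism induces an element $\theta\in M''\otimes_RR'$. It preserves the filtrations, so it is annihilated by the map $\beta$ of Lemma \ref{beta}. Since $R'$ is flat over $R$, we obtain
\begin{equation}\label{theta}
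\theta\in\CF''\otimes_RR' .
\end{equation}

Let $R\to k$ be a geometric point. By assumption $X_k\prec Y_k$, so that $\Spec(R'\otimes k)=TG$ for $G=\CH(X_k,Y_k)$. We view $\theta_k$ as a morphism from $TG$ to the vector group of $\CF''_k=\omega_{G^\vee}$. By the proof of Corollary \ref{nilpcase}, it sends a point $\BQ_p/\BZ_p\to G$ to the image of the canonical generator under the induced map $\omega_{\mu_{p^\infty}}\to\omega_{G^\vee}$. In other words, $\theta_k$ is the composition of the epimorphism $TG\to G[p]$ with the universal homomorphism $G[p]\to\omega_{G^\vee}$ to a vector group \cite[I.1.4]{MM}. By universality, no nonzero linear form on $\CF''_k$ vanishes on $\theta_k$.

On the other hand, by \eqref{theta}, $\theta_k$ factors through the image of $\CF''\otimes_Rk\to\CF''_k$. Therefore this map is surjective, and Proposition \ref{linalg}(ii) shows that $X\prec Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainConv}\textup{(ii)}]
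We may replace $R$ by its $p$-adic completion, which again has no $p$-torsion. Let $L$ and $L'$ be the limits of the Lie algebras modulo $p^j$. They are finitely generated projective $R$-modules. Let $F'$ be the Galois closure of $F$. Over the Banach algebra $R'=R\otimes_{\BZ_p}F'$, they split into eigenspaces $L_\varphi$ and $L'_\varphi$ for $\varphi\in\Phi$. Let $U_\varphi\subset\Spec R'$ be the open and closed set where $L_\varphi\ne0$ and $\rank L'_\varphi<m'$. If all $U_\varphi$ are empty, then $\Fit_{m'-1}(L')\cdot L$ vanishes over $R'$. Since $L$ has no $p$-torsion, it vanishes over $R$, and $X\prec Y$.

Suppose that some $U_\varphi$ is not empty. A nonzero Banach algebra has a nonempty Berkovich spectrum \cite[Thm.~1.2.1]{Be}. So $U_\varphi$ contains a point given by a continuous map $R'\to\Omega$ to a complete algebraically closed field, and this map carries $R$ into $O_\Omega$. By assumption $\uHom(X,Y)$ is a limit of finite $R$-schemes. Hence it has the same points over $O_\Omega$ and over $\Omega$:
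\[
\Hom_{O_F}(X_{O_\Omega},Y_{O_\Omega})=\Hom_{O_F}\big(TX(\Omega),TY(\Omega)\big).
\]
The Hodge--Tate inclusion $L\otimes\Omega(1)\subset TX(\Omega)\otimes\Omega$ is functorial \cite[\S 5]{SW13}. It follows that every $F\otimes\Omega$-linear map $TX(\Omega)\otimes\Omega\to TY(\Omega)\otimes\Omega$ carries $L\otimes\Omega(1)$ into $L'\otimes\Omega(1)$. In the $\varphi$-component, a nonzero subspace would be carried into a proper subspace by every linear map. This is absurd.
\end{proof}

\section{The rank one case}\label{s:rankone}

In this section we prove Theorem \ref{mainTwist}, and then return to the Drinfeld moduli problem.

\begin{proof}[Proof of Theorem \ref{mainTwist}]
(i) Let $X\prec C$ and $X'=\CH(X,C)$. The ideal $\fc(C)=\Fit_0(\Lie C)$ annihilates $\Lie C$, and therefore annihilates $\Lie X'=L''$. So $X'\prec C$, and evaluation on Tate modules defines a homomorphism
\[
X\lra\CH(X',C).
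\]
It suffices to show that it is an isomorphism in each geometric point. This is clear where $p$ is invertible.

In characteristic $p$ let $P_C$ be the module of the display of $C$. It is free of rank one over $O_F\otimes\BW$. So the evaluation map
\[
e\colon P\lra\Hom_{O_F\otimes\BW}\big(\Hom_{O_F\otimes\BW}(P,P_C),P_C\big)
\]
is bijective. It respects the submodules $Q$. For $y\in Q$ and $f\in Q_{X'}$ we have
\[
e(y)^\sharp(f^\sharp)=\dF_C(f(y))=f^\sharp(\dF y)=e(\dF y)(f^\sharp).
\]
The elements $f^\sharp$ generate $P_{X'}$. Hence $e$ is a morphism of displays, and it induces the evaluation map on Tate modules. The map induced by $e$ on the Lie algebras is surjective. It is bijective because
\[
\dim\CH(X',C)=m\dim C-(m\dim C-\dim X)=\dim X .
\]
So $e$ is an isomorphism.

(ii) Transposition gives $\CH(C,Y)=\CH(Y^\vee,C^\vee)$. By \eqref{selfdual}, our functor is thus the composition of Serre duality with the anti-equivalence (i) for $C^\vee$. Its quasi-inverse is $Z\mapsto\CH(Z,C^\vee)^\vee=Z\otimes C$.

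(iii) Since $M_C$ is invertible, every linear map $\Hom(M_C,M_{C'})\to\Hom(M_C,M_Y)$ is given by composition with a linear map $M_{C'}\to M_Y$. The latter preserves the filtrations, because $Y\prec C'$. Hence so does the former, and $Y^\circ\prec C'^\circ$ by Lemma \ref{equiv}. By (ii), applied over any bounded $S$-scheme, we have
\[
\Hom_{O_F}(Y^\circ,C'^\circ)=\Hom_{O_F}(Y,C')=\Hom_{O_F}(C'^\vee,Y^\vee).
\]
So the Tate modules of $\CH(Y^\circ,C'^\circ)$ and of $\CH(C'^\vee,Y^\vee)$ define the same functor on bounded $S$-schemes. They are flat over $S$, hence bounded themselves, and are therefore isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainDR}]
Let $X$ be a $p$-divisible group of height $n^2d$ with $O_D$-action. The annihilator of $\Lie H_B$ and the ideal $\fc(H_B)$ are both generated by $J_B$. By Lemma \ref{RZeis}, with $m=n^2$ and $s=n$, the group $X$ is $r$-special if and only if it satisfies the rank condition and
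\[
H_A\prec X\prec H_{A^+}.
\]
The rank condition only concerns the geometric fibers. Hence (iii) follows from Theorem \ref{mainConv}(i).

We apply Theorem \ref{mainTwist}(ii) with $C=H$. The equivalence is $O_F$-linear and preserves ranks, so it extends to groups of height $n^2d$ with $O_D$-action. Every special $O_D$-module lies in its target, since $\fc(H^\vee)$ is generated by $J_{\Phi\smallsetminus A}\subset J_{\{\varphi_0\}}$. For (i) it remains to show that a group $X$ with $H\prec X$ is $r$-special if and only if $X^\circ$ is special.

We work modulo $p^j$ and choose a generator of $M_H$. By Corollary \ref{nilpcase}, the modules of $X^\circ$ are then $M^\circ=M$ and $\CF^\circ=\{x\in M\mid\epsilon x\in\CF\}$. Since $\CF\subset\epsilon M$, we obtain an $O_D$-linear exact sequence
\begin{equation}\label{lieseq}
0\lra\Lie X^\circ\overset{\epsilon}{\lra}\Lie X\lra M/\epsilon M\lra0 ,
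\end{equation}
in which the image of the first map is $\epsilon\Lie X$. We have $J_{A^+}=\epsilon J_{\{\varphi_0\}}$. So $J_{A^+}$ annihilates $\Lie X$ if and only if $J_{\{\varphi_0\}}$ annihilates $\Lie X^\circ$, i.e., if and only if $X^\circ$ is strict. Furthermore, $X$ is an $O_{\tilde F}$-group of rank $n$, so $M$ is locally free of rank $n$ over $O_{\tilde F}\otimes\CO_S$. Therefore each eigenspace of $M/\epsilon M$ for an embedding of $\tilde F^t$ above $\psi$ has rank $a_\psi n$. By \eqref{lieseq}, the rank conditions for $X$ and for $X^\circ$ are equivalent. This proves (i), formula \eqref{formula} being part of Theorem \ref{mainHom}.

Over $S[1/p]$ all groups are \'etale, and $TX^\circ=\uHom(TH,TX)$. Since $TH$ is an $O_F$-local system of rank one, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTower}]
The equivalence of Theorem \ref{mainDR} is additive and commutes with base change. It therefore extends to quasi-isogenies, and gives a $\GL_n(F)$-equivariant isomorphism $\tilde\CM_r\simeq\tilde\CM^\circ$. On Dieudonn\'e modules it is the functor $\Hom(P_H,-)$, with $P_H$ free of rank one. Hence it preserves the height of $\rho$.

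Let $h\colon H\to\BX$ be a point of $T\BX^\circ$ with values in a $\bar k$-algebra. Its image under $\Fr_{\BX^\circ}$ is $h^{(q)}\colon H=H^{(q)}\to\BX^{(q)}$. By the functoriality of the Frobenius,
\[
\Fr_\BX\circ h=h^{(q)}\circ\Fr_H=\varpi\,h^{(q)} .
\]
So $(\Fr_\BX)^\circ=\varpi\Fr_{\BX^\circ}$. Since the functor $X\mapsto X^\circ$ only uses the $O_E$-structure of the base, this shows that $\omega_r$ corresponds to $\varpi\omega^\circ$.

Let $\Spf R$ be an affine open subset of $\tilde\CM_r$. The universal group comes from a group $X$ over the noetherian scheme $\Spec R$, to which Theorem \ref{mainDR}(ii) applies. The resulting isomorphisms glue to an $O_D$-linear isomorphism $TX^\circ\otimes_{O_F}TH\simeq TX$ on the generic fiber. To a level structure $\eta^\circ$ on $X^\circ$ and a generator $t$ of $TH$ we associate $\eta^\circ\otimes t$. This identifies $\BM^\circ_K\times^{O_F^\times}\CT$ with $\BM_{r,K}$. The isomorphism of Tate modules is functorial for isogenies, so the identification respects the Hecke action. Finally, $\GL_n(F)$ and the Weil descent data change only $\rho$, and these have already been compared.
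\end{proof}

\begin{remark}
If $A\ne\emptyset$, then $TH$ has a nonzero Hodge--Tate weight. So the torsor $\CT$ is infinitely ramified, even when $F/\BQ_p$ is unramified. The twist disappears as soon as $K$ contains $O_F^\times$.
\end{remark}

\begin{remark}
Consider any $O_F$-linear equivalence of fibered categories from $\{Y\mid H_A\prec Y\prec H_{A^+}\}$ to strict $O_F$-groups which carries $H$ to $F/O_F$. It is isomorphic to $\CH(H,-)$, because $TZ=\uHom(F/O_F,Z)$. Thus, where $p$ is locally nilpotent, the functor of \cite{LMZ} is ours for a suitable choice of $H$, and \eqref{formula} computes its finite levels.
\end{remark}

\section{The Lubin--Tate moduli problem}\label{s:LT}

We keep $r$, $E$ and $H$ as before. Following \cite[\S 8]{RZ}, we say that an $O_F$-group $X$ of rank $n$ over an $O_E$-scheme is \emph{of type $r$} if, modulo every $p^j$, its Lie algebra has the ranks of Lemma \ref{RZeis} with $m=n$ and $s=1$, and satisfies \eqref{eis} with $s=1$. We do not assume that $X$ is formal.

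\begin{theorem}\label{mainLT}
Let $S$ be a bounded $O_E$-scheme. Formula \eqref{formula} defines an equivalence $X\mapsto X^\circ$ between the $O_F$-groups of type $r$ and the strict $O_F$-groups of rank $n$ and dimension one over $S$. Over $S[1/p]$ one has $X^\circ[\pi^k]=\uHom(H[\pi^k],X[\pi^k])$.
\end{theorem}

\begin{proof}
By Lemma \ref{RZeis}, $X$ is of type $r$ if and only if the ranks are as prescribed and $H_A\prec X\prec H_{A^+}$. For $H\prec X$, the sequence \eqref{lieseq} shows that this holds if and only if $X^\circ$ is strict of dimension one. Now apply Theorem \ref{mainTwist}(ii). The last assertion is clear, as all groups are \'etale over $S[1/p]$.
\end{proof}

For deformations of a formal group this gives back \cite[Thm.~2.9]{RZ}. But the theorem also applies over an integral model of a Shimura variety itself. In the discussion of Drinfeld level structures in the introduction of \cite{LMZ}, the one-dimensional group is obtained only over the $p$-adic completion.

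\begin{corollary}
Let $X$ be of type $r$ over a locally noetherian $O_E$-scheme $S$. The finite \'etale $S[1/p]$-scheme of $O_F$-linear isomorphisms $H[\pi^k]^n\simeq X[\pi^k]$ extends to a finite flat $S$-scheme, functorially in $(S,X)$.
\end{corollary}

\begin{proof}
Consider the $O_F$-linear maps $(O_F/\pi^k)^n\to X^\circ[\pi^k]$ whose values form a full set of sections. They are represented by a closed subscheme of $X^\circ[\pi^k]^n$, cf.\ \cite[\S 1.9]{KM}. By Theorem \ref{mainLT}, it has the required restriction to $S[1/p]$. In a point of characteristic $p$, flatness may be checked over the completed strict henselization. There $X^\circ$ is induced from a universal deformation, for which flatness is a theorem of Drinfeld \cite[\S 4]{D1}, cf.\ also \cite[\S\S II.2, III.4]{HT}.
\end{proof}

\end{document}
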